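# Sharp Depth Rates for Boosted Decision Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that, under every distribution, a binary concept can be predicted with advantage $\gamma$ by a single test from a base class. Boosting then gives a decision tree with error $\varepsilon$ and depth $O(\gamma^{-2}\log(1/\varepsilon))$. For a base class of finite VC dimension, the depth can be made independent of $\varepsilon$. Bressan, Cesa-Bianchi, Esposito, Mansour, Moran and Thiessen asked whether constant depth is also possible without this assumption. We show that it is not, and we determine how the depth depends on the base class. With $L=\log(1/\varepsilon)$ and dual VC dimension $d\ge 12$, the worst-case depth is
$$
\min\left\{\frac{L}{\gamma^2},\ \frac{\sqrt{dL}+L}{\gamma},\ \frac{d\log(1/\gamma)}{\gamma}\right\}
$$
up to universal constants. The middle term can be polynomially smaller than the earlier upper bounds. It comes from an impurity criterion that charges each split for the cells it creates. The same criterion gives a boosting procedure whose number of weak-learner calls is optimal up to the square root of a logarithm. For a fixed concept and base class, we characterize all depth rates that can occur: they form a continuum between constant and logarithmic.

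## 1. Tree Approximation Setup

Shallow decision trees are a standard way to summarize a complicated classifier by a few simple tests. How shallow such a summary can be depends on the accuracy required, on the strength of the individual tests and on how many different tests are available. This paper quantifies all three effects.

Let $c:\mathcal X\to\{-1,1\}$ be a concept, and let $\mathcal H$ be a class of tests $h:\mathcal X\to\{-1,1\}$. An *$\mathcal H$-tree* is a finite binary tree with a member of $\mathcal H$ at each internal node and a label at each leaf. For a distribution $P$ on $\mathcal X$, put
$$
\operatorname{depth}(\varepsilon\mid P)=\min\{\text{depth of }T:\ T\text{ is an }\mathcal H\text{-tree with }P(T\ne c)\le\varepsilon\}.
$$
A *stump* is a test, the negation of a test, or a constant. The pair $(c,\mathcal H)$ has *edge* $\gamma$ if for every distribution $Q$ there is a stump $h$ with
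$$
Q(h\neq c)\le \tfrac12-\gamma,\qquad\text{equivalently}\qquad \mathbb E_Q[c\,h]\ge2\gamma. \tag{1.1}
$$
This is the weak learning assumption of boosting.

Under (1.1), depth $O(\gamma^{-2}\log(1/\varepsilon))$ suffices. This follows from boosting by majority votes [6, 7] and from the analysis of top-down tree growing [9, 15]. It has been used to explain linear classifiers with a margin [12]. Alon, Gonen, Hazan and Moran [1] showed that a base class of bounded VC dimension needs only $\widetilde O(1/\gamma)$ weak learners, if they may be combined by an arbitrary rule. Their method separates all pairs of oppositely labelled sample points. The resulting bound has a hidden factor that is linear in the dual VC dimension.

Bressan et al. [4] studied $\operatorname{depth}(\varepsilon\mid P)$ for a fixed pair $(c,\mathcal H)$. They proved that if this depth obeys any rate common to all distributions, then it is $O(\log(1/\varepsilon))$. If $\mathcal H$ is also a VC class, then it is bounded. They left open whether the logarithmic case collapses to the bounded one [4, discussion after the trichotomy theorem].

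We answer this question and find the worst-case depth as a joint function of the edge, the accuracy and the dimension.

### 1.1 Our Contributions

Our first result, Theorem 4.1, gives the worst-case depth up to universal constants. There are four regimes. In the two middle ones the upper bound is new. For example, at constant accuracy and dual dimension $d=1/\gamma$, the bounds above give depth about $\gamma^{-2}$, whereas the correct order is $\gamma^{-3/2}$. We prove matching lower bounds against arbitrary adaptive trees in every regime.

Next, Theorem 5.1 shows that the improvement also applies to the number of calls to a weak learner, at the cost of the square root of a logarithm. It replaces the linear dependence on the dimension in [1] by a square root.

Finally, Theorem 6.1 describes all depth rates of a fixed pair $(c,\mathcal H)$. The logarithmic rate occurs, so the collapse asked about in [4] does not hold.

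### 1.2 Notation

Logarithms are natural, and $L=\log(1/\varepsilon)$ throughout. We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$ if also $b\lesssim a$. We put $[N]=\{1,\dots,N\}$. For $x\in\{0,1\}^N$, the number of ones in $x$ is $|x|$. Concepts and tests are assumed measurable.

### 1.3 Outline

Section 2 collects the known tools that we use. Section 3 introduces the impurity criterion. Sections 4, 5 and 6 state the results on depth, on weak-learner calls and on rates for a fixed concept. Section 7 discusses what remains open. The three theorems are proved in Sections 8, 9 and 10.

## 2. Background

Functions $h_1,\dots,h_m$ divide $\mathcal X$ into *atoms*, the nonempty sets on which the vector $(h_1,\dots,h_m)$ takes a given value.

**Definition 2.1.** The *dual VC dimension* of $\mathcal H$ is the supremum of those $m$ for which some $m$ members of $\mathcal H$ have $2^m$ atoms.

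We use the following published results.

- **(F1) Sauer's lemma [13].** If the dual VC dimension is at most $d$, then any $m\ge d$ stumps have at most $(em/d)^d$ atoms.
- **(F2) Duality [2].** A class of VC dimension $V$ has dual VC dimension less than $2^{V+1}$.
- **(F3) Nets [3, 8].** Let a family of subsets of a finite probability space have VC dimension at most $v$, where $v\ge1$. For $0<\eta\le1/2$, some set of $O((v/\eta)\log(1/\eta))$ points meets every member of measure at least $\eta$.
- **(F4) Testing [5].** For distributions $R,R'$ and any event $E$, we have $R(E)+R'(E^c)\ge\frac12e^{-\mathrm{KL}(R\|R')}$.

We also use the Chernoff bounds for a binomial variable $S$ with mean $\nu$:
$$
\mathbb P(|S-\nu|\ge\eta\nu)\le2e^{-\eta^2\nu/3}\quad(0<\eta\le1),\qquad \mathbb P(S\le\nu/2)\le e^{-\nu/8}.
$$

The next lemma is the margin bound for boosting [7, 14]. We include its short proof.

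**Lemma 2.1.** *Suppose $(c,\mathcal H)$ has edge $\gamma$. For every $P$ and $m$ there are stumps $h_1,\dots,h_m$ such that the set*
$$
\mathcal X'=\Big\{x:\ \frac{c(x)}m\sum_{i=1}^m h_i(x)\ge\gamma\Big\}
$$
*satisfies $P(\mathcal X')\ge1-e^{-m\gamma^2/2}$.*

*Proof.* Put $S_t=c\sum_{i\le t}h_i$. Choose $h_{t+1}$ by applying (1.1) to the distribution $Q_t$ with density proportional to $e^{-\gamma S_t}$ with respect to $P$. Hoeffding's lemma gives $\mathbb E_{Q_t}e^{-\gamma ch_{t+1}}\le e^{-2\gamma^2+\gamma^2/2}$. Hence $\mathbb E_Pe^{-\gamma S_m}\le e^{-3m\gamma^2/2}$, and Markov's inequality finishes the proof. ∎

Our lower bounds use coordinate tests on subsets of a cube. The following lemma verifies the edge for all of them.

**Lemma 2.2.** *Let $\mathcal X\subseteq\{0,1\}^N$ and $\mathcal H=\{x\mapsto2x_i-1:i\in[N]\}$. Let $0\le p\le1/2$ and $\delta\ge2\gamma$. Suppose $|x|\ge(p+\delta)N$ whenever $c(x)=1$, and $|x|\le(p-\delta)N$ whenever $c(x)=-1$. Then $(c,\mathcal H)$ has edge $\gamma$.*

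*Proof.* Put $w=1/(2(1-p))\in[1/2,1]$. The function
$$
F(x)=\frac wN\sum_{i=1}^N(2x_i-1)+(1-w)=2w\Big(\frac{|x|}N-p\Big)
$$
is a convex combination of stumps, and $cF\ge2w\delta\ge2\gamma$ everywhere. Integrating against any $Q$ shows that one of these stumps satisfies (1.1). ∎

## 3. On Partitions and Their Impurity

### 3.1 Impurity and the Number of Cells

Let $\nu$ be a measure on $\mathcal X$ of total mass at most one. For a cell $A$ of a finite partition $\mathcal A$, write
$$
p_A=\nu(A\cap\{c=1\}),\qquad q_A=\nu(A\cap\{c=-1\}).
$$

**Definition 3.1.** For $0<\theta\le1$, the *$\theta$-impurity* of $\mathcal A$ is
$$
\Phi_\theta(\mathcal A)=\sum_{A\in\mathcal A}(p_Aq_A)^{(1+\theta)/2}.
$$

At $\theta=0$ this is the square-root criterion of Kearns and Mansour [9]. For $\theta>0$, it decreases even when a split only divides a cell and says nothing about the label. A small value therefore implies a small error only when there are few cells.

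**Lemma 3.1.** *Suppose $\mathcal A$ has at most $N$ nonempty cells. Give each cell its majority label, and let $\mathrm{err}$ be the $\nu$-mass of the misclassified points. Then*
$$
\mathrm{err}^{1+\theta}\le N^\theta\,\Phi_\theta(\mathcal A).
$$

*Proof.* We have $\mathrm{err}=\sum_A\min(p_A,q_A)\le\sum_A\sqrt{p_Aq_A}$. Apply Hölder's inequality. ∎

### 3.2 The Effect of One Split

Suppose $p_Aq_A>0$. Let a stump equal $1$ on a fraction $a$ of the positive mass of $A$, and on a fraction $b$ of its negative mass. Splitting $A$ by this stump multiplies its contribution to $\Phi_\theta$ by
$$
\psi(a,b)=(ab)^{(1+\theta)/2}+\big((1-a)(1-b)\big)^{(1+\theta)/2}.
$$

**Lemma 3.2.** *Put*
$$
\Delta=\frac{|a-b|}2,\qquad \mu=\min\Big\{\frac{a+b}2,\ 1-\frac{a+b}2\Big\},\qquad u=\mu^\theta.
$$
*Then $1-u\ge\theta/2$, and*
$$
1-\psi(a,b)\ \ge\ \max\Big\{(1-u)\mu,\ \ \Delta\sqrt{(1-u)/2}\Big\}. \tag{3.1}
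$$

*Proof.* Since $\mu\le1/2$ and $\theta\mapsto1-2^{-\theta}$ is concave, $1-u\ge1-2^{-\theta}\ge\theta/2$.

For (3.1), we may assume by symmetry that $\mu=(a+b)/2$, so $\Delta\le\mu$. The case $\mu=0$ is trivial. Otherwise $\sqrt{ab}\le\mu$ and
$$
\sqrt{ab}=\sqrt{\mu^2-\Delta^2}\le\mu-\frac{\Delta^2}{2\mu}.
$$
So the first term of $\psi$ is at most $u(\mu-\Delta^2/(2\mu))$. The second term is at most $\sqrt{(1-a)(1-b)}\le1-\mu$. Therefore
$$
1-\psi(a,b)\ge(1-u)\mu+\frac{u\Delta^2}{2\mu}.
$$
This gives the first bound in (3.1).

If $u\ge1/2$, the arithmetic–geometric mean inequality bounds the right side below by $\Delta\sqrt{1-u}$. If $u<1/2$, it is at least $(1-u)\Delta\ge\Delta\sqrt{(1-u)/2}$. ∎

The important feature of (3.1) is that it is linear in $\Delta$. At $\theta=0$, only a decrease of order $\Delta^2$ is guaranteed. The price of the faster decrease is the factor $N^\theta$ in Lemma 3.1, which (F1) controls.

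## 4. The Optimal Depth of Boosted Trees

Let $D(\gamma,\varepsilon,d)$ be the supremum of $\operatorname{depth}(\varepsilon\mid P)$ over all domains, all distributions $P$, and all pairs $(c,\mathcal H)$ with edge $\gamma$ and dual VC dimension at most $d$. We allow $d=\infty$.

**Theorem 4.1.** *Let $0<\gamma\le1/40$, $0<\varepsilon\le1/10$ and $d\in\{12,13,\dots\}\cup\{\infty\}$. Then*
$$
D(\gamma,\varepsilon,d)\asymp\min\left\{\frac L{\gamma^2},\ \frac{\sqrt{dL}+L}\gamma,\ \frac{d\log(1/\gamma)}\gamma\right\}. \tag{4.1}
$$
*The upper bound holds for every $d\ge1$.*

*Proof.* See Section 8. ∎

As the required accuracy increases, the depth passes through four regimes.

| Range of $L=\log(1/\varepsilon)$ | Order of the worst-case depth |
|---|---|
| $L\le\gamma^2d$ | $L/\gamma^2$ |
| $\gamma^2d\le L\le d$ | $\sqrt{dL}/\gamma$ |
| $d\le L\le d\log(1/\gamma)$ | $L/\gamma$ |
| $L\ge d\log(1/\gamma)$ | $d\log(1/\gamma)/\gamma$ |

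**Remark 4.1.** The upper bound in the first row is classical. The one in the last row combines the pair-separation idea of [1] with (F3). For $d=\infty$, our lower bound is a version of the coin-tossing argument behind the lower bound for boosting in [6]. The sparse construction in Section 8.5 adapts the random set systems of Komlós, Pach and Woeginger [10]. The upper bounds in the two middle rows, and the joint sharpness of (4.1), are new to our knowledge.

The bounded-depth result of [4] uses a sparsification argument similar to that of [11], and such arguments pass through the dual dimension. By (F2), the resulting bound is exponential in the ordinary VC dimension. This loss cannot be avoided.

**Corollary 4.1.** *Fix $0<\gamma\le1/40$ and $V\ge1$. Over pairs with edge $\gamma$ and VC dimension at most $V$, the supremum of $\operatorname{depth}(\varepsilon\mid P)$ over all $\varepsilon$ and $P$ lies between $0.9\cdot2^V$ and $O(2^V\gamma^{-1}\log(1/\gamma))$.*

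*Proof.* The upper bound follows from Theorem 4.1 and (F2).

For the lower bound, take the $N=2^V$ coordinate tests, which have VC dimension at most $V$. Let $0$ be the only negative point, and let the positive points be all $x$ with $|x|\ge4\gamma N$. Lemma 2.2 applies with $p=\delta=2\gamma$.

Under the uniform distribution and for $\varepsilon<1/|\mathcal X|$, the tree must be exact. The path of $0$ must then leave fewer than $4\gamma N$ coordinates untested, since otherwise a positive point follows it. Its length exceeds $(1-4\gamma)N\ge0.9N$. ∎

## 5. Ensembles with Few Weak Learners

The tree behind Theorem 4.1 is built from a larger preliminary ensemble. In boosting, one also wants few calls to the *weak learner*, an oracle that returns some stump satisfying (1.1) for a submitted distribution $Q$. As in [1], the final classifier may be any function of the returned stumps. The procedure is given $P$ and $c$, as it is when $P$ is the empirical distribution of a labelled sample.

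**Theorem 5.1.** *Let $0<\varepsilon\le1/10$. Suppose $(c,\mathcal H)$ has edge $\gamma$ and dual VC dimension at most $d$, where $1\le d\le L/\gamma^2$. Put $\lambda=\log\big(eL/(\gamma^2d)\big)$. For every $P$ and every weak learner,*
$$
T=\left\lceil\frac{13\,\big(L+\sqrt{dL\lambda}\big)}{\gamma}\right\rceil
$$
*calls suffice to produce a classifier with error at most $\varepsilon$ under $P$.*

*Proof.* See Section 9. ∎

**Remark 5.1.** Any function of $T$ stumps is computed by a tree of depth $T$. So (4.1) is also a lower bound on the number of calls. Under the hypotheses of Theorem 4.1, Theorem 5.1 is therefore optimal up to a factor $O(\sqrt\lambda)$ throughout the range $\gamma^2d\le L\le d\log(1/\gamma)$. In this range $\lambda\lesssim\log(1/\gamma)$. For $L\le\gamma^2d$, Lemma 2.1 already uses an optimal number of calls.

## 6. Depth Rates for a Fixed Concept

In Theorem 4.1 the hard pair may depend on $\varepsilon$. We now fix $(c,\mathcal H)$, with $c$ nonconstant, and put
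$$
r(L)=\sup_P\operatorname{depth}(e^{-L}\mid P),\qquad L\ge L_0:=\log10.
$$
Following [4], the pair is *uniformly interpretable* if $r$ is finite everywhere. It is *interpretable at rate $f$* if, for each $P$, we have $\operatorname{depth}(\varepsilon\mid P)\le f(\varepsilon)$ for all $\varepsilon$ below a threshold that may depend on $P$. By [4], a pair that is interpretable at some rate is uniformly interpretable.

Call $g:[L_0,\infty)\to(0,\infty)$ *admissible* if $g$ is nondecreasing and $g(L)/L$ is nonincreasing. Every positive nondecreasing concave function on $[0,\infty)$ restricts to an admissible function.

**Theorem 6.1.**

*(a) For every uniformly interpretable pair there is an admissible $g$ with $g\le r\le6g$.*

*(b) For every uniformly interpretable pair there is a single distribution $P^*$ such that*
$$
\operatorname{depth}(\varepsilon\mid P^*)\ge r(\log(1/\varepsilon))/16\qquad\text{for all }\varepsilon\le1/20.
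$$

*(c) For every admissible $g$ with $g(L_0)=1$ there is a pair on a countable domain with $g/8\le r\le3g$.*

*Proof.* See Section 10. ∎

Thus the possible rates are, up to constant factors, exactly the admissible functions. Part (b) shows that letting the threshold depend on $P$ never improves the order of the rate.

**Corollary 6.1.** *There is a pair that is uniformly interpretable at depth $O(\log(1/\varepsilon))$ but is not interpretable at any rate $o(\log(1/\varepsilon))$. The same holds with $\log(1/\varepsilon)$ replaced by $\log^\beta(1/\varepsilon)$, for any $0<\beta<1$.*

*Proof.* Apply (c) to $g(L)=(L/L_0)^\beta$ with $0<\beta\le1$, and then apply (b). ∎

This answers the question of Bressan et al. [4] in the negative, for both of their notions of interpretability.

## 7. Discussion

The dual VC dimension starts to reduce the depth of a boosted tree as soon as it falls below $\gamma^{-2}\log(1/\varepsilon)$. The pair-separation bound improves on classical boosting only at dimensions smaller by a factor of about $\gamma$. The impurity $\Phi_\theta$ covers the range in between, with $\theta$ setting the balance between the number of cells and their purity.

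Two quantitative points remain open. We do not know whether the factor $\sqrt\lambda$ in Theorem 5.1 is needed. We have also not tried to cover $d<12$ in the lower bound of Theorem 4.1. Our results concern approximation under a given distribution, and we make no claim about sample complexity or running time.

## 8. Proof of Theorem 4.1

We first prove the three upper bounds. The second term of (4.1) needs a proof only when
$$
\gamma^2d\le L\le d\log(1/\gamma). \tag{8.1}
$$
Indeed, it exceeds the first term when $L<\gamma^2d$, and it exceeds the third when $L>d\log(1/\gamma)$.

### 8.1 The First Upper Bound

Apply Lemma 2.1 with $m=\lceil2L/\gamma^2\rceil$. The majority vote of the $m$ stumps is correct on $\mathcal X'$, so its error is at most $\varepsilon$. It is computed by a tree of depth $m$.

### 8.2 The Second Upper Bound

Assume (8.1). Apply Lemma 2.1 with $m=\lceil3L/\gamma^2\rceil$, so that $d\le m\le4L/\gamma^2$ and
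$$
P(\mathcal X\setminus\mathcal X')\le\varepsilon^{3/2}\le\varepsilon/2.
$$
Let $\nu$ be the restriction of $P$ to $\mathcal X'$, and set
$$
\sigma=\min\{1,\sqrt{L/d}\},\qquad \rho=\gamma/\sigma\le1,\qquad \Lambda=\log(e/\rho)\ge1,\qquad \theta=\sigma^2/\Lambda\le1.
$$

*Counting cells.* If $L\le d$, then $m/d\le4/\rho^2$. If $L>d$, then $\rho=\gamma$ and $m/d\le4\gamma^{-2}\log(1/\gamma)$. In both cases $m/d\le4/\rho^3$. By (F1), the number $N$ of atoms of $h_1,\dots,h_m$ satisfies
$$
\log N\le d\log(4e/\rho^3)\le3d\Lambda.
$$
Consequently
$$
\theta\log N\le3d\sigma^2\le3L. \tag{8.2}
$$
Any tree that uses only these stumps has at most $N$ nonempty leaves, because its leaves are disjoint unions of atoms.

*Choosing splits.* Let $A$ be a current leaf with $p_Aq_A>0$. Let $a_i$ and $b_i$ be the fractions of its positive and negative $\nu$-mass on which $h_i=1$. The definition of $\mathcal X'$ gives
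$$
\frac1m\sum_i(2a_i-1)\ge\gamma,\qquad\frac1m\sum_i(2b_i-1)\le-\gamma.
$$
Hence $a_i-b_i\ge\gamma$ for some $i$. Split $A$ by this stump. We claim that
$$
1-\psi(a_i,b_i)\ge\gamma\sigma/5. \tag{8.3}
$$

Use the notation of Lemma 3.2, in which now $\Delta\ge\gamma/2$. If $\mu\le e^{-\Lambda/2}$, then $1-u\ge1-e^{-\sigma^2/2}\ge\sigma^2/3$. The second bound in (3.1) gives
$$
1-\psi\ge\frac{\gamma\sigma}{2\sqrt6}\ge\frac{\gamma\sigma}5.
$$
If $\mu>e^{-\Lambda/2}$, we use the first bound in (3.1) and the identity $\gamma\sigma=e^{1-\Lambda}\sigma^2$ to get
$$
1-\psi\ge\frac\theta2\,e^{-\Lambda/2}=\gamma\sigma\,\frac{e^{\Lambda/2-1}}{2\Lambda}\ge\frac{\gamma\sigma}4.
$$
The last step uses $e^x\ge ex$. This proves (8.3).

*Bounding the error.* Start from the trivial partition, whose impurity is at most one. Split every leaf with $p_Aq_A>0$ in this way for $t=\lceil30L/(\gamma\sigma)\rceil$ rounds. The other leaves contribute nothing to the impurity. By (8.3), the final impurity is at most $e^{-t\gamma\sigma/5}\le e^{-6L}$.

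Lemma 3.1 and (8.2) give $\mathrm{err}^{1+\theta}\le e^{-3L}$. Since $\theta\le1$, we obtain $\mathrm{err}\le\varepsilon^{3/2}\le\varepsilon/2$. The total error under $P$ is thus at most $\varepsilon$. The depth is at most
$$
t\lesssim\frac{L}{\gamma\sigma}=\frac{\max\{L,\sqrt{dL}\}}\gamma.
$$

### 8.3 The Third Upper Bound

Take the stumps and the set $\mathcal X'$ from Section 8.1. For $x,x'\in\mathcal X'$ with $c(x)=1$ and $c(x')=-1$, let
$$
I(x,x')=\{i\in[m]:h_i(x)\ne h_i(x')\}.
$$
Since $m^{-1}\sum_i(h_i(x)-h_i(x'))\ge2\gamma$, this set has at least $\gamma m$ elements.

By (F1), the sets $I(x,x')$ have at most $(10e)^{2d}<2^{10d}$ traces on any $10d$ indices. So their VC dimension is less than $10d$. By (F3), some set $J$ of $O((d/\gamma)\log(1/\gamma))$ indices meets all of them.

No atom of $(h_i)_{i\in J}$ contains points of $\mathcal X'$ with different labels. The tree that tests all these stumps can therefore be labelled to be correct on $\mathcal X'$. Its error is at most $\varepsilon$.

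### 8.4 The Lower Bound for $d\ge320L$

Set
$$
\delta=2\gamma,\qquad p=\min\Big\{\frac14,\ \gamma\sqrt{\frac d{5L}}\Big\},\qquad N=\Big\lceil\frac{9pL}{\delta^2}\Big\rceil.
$$
Then $p\ge8\gamma=4\delta$ and $N\le10pL/\delta^2$. Use the coordinate tests on $\mathcal X=\mathcal X_+\cup\mathcal X_-$, where
$$
\mathcal X_+=\{x\in\{0,1\}^N:(p+\delta)N\le|x|\le2pN\},\qquad
\mathcal X_-=\{x\in\{0,1\}^N:|x|\le(p-\delta)N\},
$$
and let $c=\pm1$ on $\mathcal X_\pm$. Lemma 2.2 gives edge $\gamma$. No point has more than $2pN$ ones, so the dual VC dimension is at most
$$
2pN\le5p^2L/\gamma^2\le d.
$$

Let $R_\pm$ be the product Bernoulli measure on the cube with parameter $\pi_\pm=p\pm2\delta\in[p/2,3p/2]$. The Chernoff bound gives
$$
1-R_\pm(\mathcal X_\pm)\le2\exp\Big(-\frac{2\delta^2N}{9p}\Big)\le2\varepsilon^2\le\frac\varepsilon5. \tag{8.4}
$$
Let $P$ be the equal mixture of $R_+(\cdot\mid\mathcal X_+)$ and $R_-(\cdot\mid\mathcal X_-)$.

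The divergence for one coordinate satisfies
$$
\mathrm{KL}\big(\mathrm{Ber}(\pi_+)\,\|\,\mathrm{Ber}(\pi_-)\big)\le\frac{(4\delta)^2}{\pi_-(1-\pi_-)}\le\frac{43\delta^2}p.
$$
Consider a tree of depth at most $pL/(430\delta^2)$, viewed as a function on the whole cube. By the chain rule, the divergence between its leaf distributions under $R_+$ and $R_-$ is at most $L/10$.

By (F4), the average of its two error probabilities under $R_+$ and $R_-$ is at least $\varepsilon^{1/10}/4$. By (8.4), conditioning lowers each of them by at most $\varepsilon/5$. Its error under $P$ is therefore at least
$$
\frac{\varepsilon^{1/10}}4-\frac\varepsilon5>\varepsilon,
$$
where we used $\varepsilon\le1/10$. Hence
$$
D(\gamma,\varepsilon,d)>\frac{pL}{1720\,\gamma^2}\gtrsim\min\Big\{\frac L{\gamma^2},\ \frac{\sqrt{dL}}\gamma\Big\}.
$$
Since $L\le\sqrt{dL}$ in this case, this proves the lower bound in (4.1).

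### 8.5 The Lower Bound for $12\le d<320L$

Set
$$
k=\Big\lfloor\min\Big\{L,\ \frac d8\log\frac1\gamma\Big\}\Big\rfloor\ge2,\qquad
N=\Big\lfloor\frac k{4\gamma}\Big\rfloor\ge20,\qquad q=(6/7)^k,\qquad M=\lceil8N/q\rceil.
$$
Then $4\gamma\le k/N\le5\gamma\le1/8$. Choose $A_1,\dots,A_M$ independently and uniformly among the $k$-subsets of $[N]$. We show that the following two properties hold together with positive probability.

1. Every $S\subseteq[N]$ with $|S|\le N/8$ is disjoint from $A_i$ for at least $qM/2$ indices $i$.
2. We have $|A_i\cap A_j|<d$ whenever $i\ne j$.

A fixed $S$ as in property 1 is disjoint from $A_i$ with probability
$$
\prod_{s=0}^{k-1}\Big(1-\frac{|S|}{N-s}\Big)\ge q.
$$
The Chernoff bound and a union bound show that property 1 fails with probability at most $2^Ne^{-qM/8}\le(2/e)^N<1/2$.

For $i\ne j$, using $5\gamma\le\sqrt\gamma$, we have
$$
\mathbb P(|A_i\cap A_j|\ge d)\le\binom kd\Big(\frac kN\Big)^d\le2^k\gamma^{d/2}.
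$$
Since $M\le9N/q$ and $k^2\le\frac98\,2^k$,
$$
M^22^k\le\frac{81}{16}\,k^2\Big(\frac{49}{18}\Big)^k\gamma^{-2}\le6e^{2k}\gamma^{-2}\le6\gamma^{-d/4-2}.
$$
A union bound over the at most $M^2/2$ pairs shows that property 2 fails with probability at most $3\gamma^{d/4-2}\le3\gamma<1/2$. Fix sets with both properties.

Let the positive points be the indicator vectors of the $A_i$. Let $0$ be the only negative point, and use the coordinate tests. Lemma 2.2, with $p=\delta=k/(2N)$, gives edge $\gamma$.

If $d+1$ coordinates had all possible patterns, then the all-ones pattern and a pattern with exactly one zero would come from two distinct sets sharing $d$ elements. Property 2 excludes this, so the dual VC dimension is at most $d$.

Let $P$ give mass $1/2$ to $0$ and mass $1/(2M)$ to each index $i$. Consider a tree of depth at most $N/8$, and let $S$ be the set of coordinates tested on the path of $0$. If this path ends with label $1$, the error is at least $1/2$. Otherwise every $A_i$ disjoint from $S$ is misclassified. By property 1, the error is then at least
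$$
\frac q4\ge\frac{(6/7)^L}4\ge\frac{\varepsilon^{1/6}}4>\varepsilon.
$$
It follows that
$$
D(\gamma,\varepsilon,d)>\frac N8\ge\frac k{40\gamma}\gtrsim\frac{\min\{L,\ d\log(1/\gamma)\}}\gamma.
$$
In this case $\sqrt{dL}\le18L$, so the lower bound in (4.1) follows. ∎

## 9. Proof of Theorem 5.1

Take $\nu=P$ and $\theta=\min\{1,L/(d\lambda)\}$. Let $\mathcal A_t$ be the partition into atoms of the first $t$ returned stumps. If $\Phi_\theta(\mathcal A_t)=0$, the majority labels make no error and we stop.

Otherwise, give each cell the weight
$$
w_A=\frac{(p_Aq_A)^{(1+\theta)/2}}{\Phi_\theta(\mathcal A_t)},
$$
and submit the distribution
$$
Q_t=\sum_{A:\,w_A>0}w_A\,\frac{P(\cdot\mid A,c=1)+P(\cdot\mid A,c=-1)}2.
$$
This use of one weak learner for a whole level follows the boosting constructions for trees in [4, 15]. The difference is the exponent in the weights.

Let $h$ be the returned stump, and let $a_A,b_A$ be its fractions in $A$ as in Section 3.2. Then
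$$
\sum_Aw_A(a_A-b_A)=\mathbb E_{Q_t}[ch]\ge2\gamma.
$$
Lemma 3.2 gives $1-\psi(a_A,b_A)\ge|a_A-b_A|\sqrt\theta/4$. Averaging over cells,
$$
\Phi_\theta(\mathcal A_{t+1})\le\Big(1-\frac{\gamma\sqrt\theta}2\Big)\Phi_\theta(\mathcal A_t).
$$
The choices of $T$ and $\theta$ ensure that $T\gamma\sqrt\theta\ge13L$. Hence $\Phi_\theta(\mathcal A_T)\le e^{-6.5L}$.

It remains to count cells. Put $z=L/(\gamma^2d)\ge1$, so that $1\le\lambda=\log(ez)\le z$. Then
$$
1\le\frac Td\le13\big(\gamma z+\sqrt{z\lambda}\big)+1\le27z.
$$
By (F1), the number $N$ of cells of $\mathcal A_T$ satisfies $\log N\le d(\lambda+\log27)\le4.3\,d\lambda$. Thus $\theta\log N\le4.3L$.

Lemma 3.1 now gives $\mathrm{err}^{1+\theta}\le e^{-2.2L}$. Since $\theta\le1$, we conclude that $\mathrm{err}\le\varepsilon$. ∎

## 10. Proof of Theorem 6.1

### 10.1 Part (a)

The function $r$ is nondecreasing. It is at least one, since a constant has error $1/2$ on a balanced two-point distribution. We first show that
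$$
r(sL)\le6s\,r(L)\qquad(s\ge1,\ L\ge L_0). \tag{10.1}
$$

Put $\varepsilon=e^{-L}$ and $\eta=\frac12\log((1-\varepsilon)/\varepsilon)$, and fix $P$. As in AdaBoost [7], choose trees $T_1,T_2,\dots$ of depth at most $r(L)$ successively. The tree $T_{t+1}$ is chosen to have error at most $\varepsilon$ under the distribution proportional to $\exp(-\eta c\sum_{i\le t}T_i)\,dP$.

Each step multiplies $\mathbb E_P\exp(-\eta c\sum_iT_i)$ by at most
$$
(1-\varepsilon)e^{-\eta}+\varepsilon e^\eta=2\sqrt{\varepsilon(1-\varepsilon)}\le\varepsilon^{1/5}.
$$
The last inequality holds because $2\varepsilon^{3/10}\sqrt{1-\varepsilon}$ is increasing on $(0,1/10]$ and is less than one at $1/10$.

The majority vote of $m=\lceil5s\rceil\le6s$ trees therefore has error at most $\varepsilon^s$. Evaluating the trees one after another gives a tree of depth at most $m\,r(L)$. This proves (10.1).

Now define
$$
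g(L)=\inf_{L'\ge L_0}r(L')\max\{1,L/L'\}.
$$
Each function in the infimum is admissible. Taking $L'=L$ gives $g\le r$. Monotonicity for $L'\ge L$, together with (10.1) for $L'<L$, gives $g\ge r/6>0$. So $g$ is admissible and has the required bounds.

### 10.2 Part (b)

For $j\ge1$, choose $P_j$ with $\operatorname{depth}(10^{-j}\mid P_j)=r(j\log10)$. The supremum is attained because it is finite and depths are integers. Put
$$
P^*=\sum_{j\ge1}2^{-j}P_j.
$$

Let $20^{-j-1}<\varepsilon\le20^{-j}$. A tree with error at most $\varepsilon$ under $P^*$ has error at most $10^{-j}$ under $P_j$. Its depth is therefore at least $r(j\log10)$. Also $\log(1/\varepsilon)\le j\log400$, so (10.1) gives
$$
r(\log(1/\varepsilon))\le6\,\frac{\log400}{\log10}\,r(j\log10)\le16\,r(j\log10).
$$
This proves (b).

### 10.3 Part (c)

Admissibility and $g(L_0)=1$ imply $1\le g(L)\le L$. For $j\ge2$, put
$$
L_j=2^j,\qquad n_j=\lceil g(L_j)\rceil,\qquad b_j=L_j/g(L_j)\ge1,\qquad K_j=\lceil e^{b_j}\rceil\ge3.
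$$
Let $B_j$ be the collection of $n_j$-subsets of $[n_jK_j]$. The domain is the disjoint union of all the $B_j$ and one further point $o$. Set $c(o)=-1$, and $c=1$ elsewhere.

There is one test for each sequence $\mathbf i=(i_j)_{j\ge2}$ with $i_j\in[n_jK_j]$. It is defined by $h_{\mathbf i}(o)=-1$ and
$$
h_{\mathbf i}(A)=1\iff i_j\notin A\qquad(A\in B_j).
$$
Each test acts on all blocks at once, so a tree never needs to identify the block.

*Upper bound.* Fix $P$ and $L$, and let $t=\lceil g(L)\rceil+1$. Apply $t$ tests and output $1$ if any of them equals $1$. This tree is correct at $o$. It errs at $A\in B_j$ exactly when $A$ contains all $t$ indices chosen for block $j$. We may choose these indices separately for each block.

If $n_j<t$, include $n_j+1$ distinct indices. Then there is no error on $B_j$.

If $n_j\ge t$, then $g(L_j)>g(L)$. Hence $L_j>L$ and $b_j\ge L/g(L)$. With $t$ independent uniform indices, the expected error mass on $B_j$ is
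$$
K_j^{-t}P(B_j)\le e^{-L}P(B_j),
$$
so some fixed choice does at least as well.

Summing over blocks gives $r(L)\le t\le3g(L)$.

*Lower bound.* Let $P$ be the equal mixture of the point mass at $o$ and the uniform distribution on $B_j$. Consider a tree of depth $t\le g(L_j)/4$.

The path of $o$ involves at most $t\le n_j/2$ indices from block $j$. Every $A\in B_j$ that contains them all follows the same path. The proportion of such sets is at least
$$
\prod_{s=0}^{t-1}\frac{n_j-s}{n_jK_j}\ge(2K_j)^{-t}\ge e^{-2.4\,b_jt}\ge e^{-0.6L_j}.
$$
Whichever label ends this path, the error is at least $\frac12e^{-0.6L_j}$. This exceeds $e^{-L_j}$ because $L_j\ge4$. Hence $r(L_j)>g(L_j)/4$.

For $L_j\le L<L_{j+1}$, we obtain $r(L)\ge g(L_j)/4\ge g(L)/8$. For $L_0\le L<4$, we have $r(L)\ge1\ge g(L)/4$. ∎
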